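\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Yam}{\textsl{Yam}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\lb}{\{\!\!\{}
\newcommand{\rb}{\}\!\!\}}
\newcommand{\br}[1]{\lfloor #1\rfloor}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\title{Yamaguti algebras and bracketed words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapoton and Dotsenko proved that the operad of Yamaguti algebras is isomorphic to an operad of noncrossing partitions without singleton blocks. We give a short proof of this theorem, over any field, by reading a partition as a system of nested projections in an associative algebra. The same construction, applied to $2\times2$ matrices, gives an elementary proof of their second theorem, which identifies this operad with the operad of equivariant operations on~$\sltwo$.
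\end{abstract}

\maketitle

\section{Yamaguti algebras}

If a Lie algebra splits into a subalgebra and an invariant complement, the complement inherits a binary and a ternary operation. This structure goes back to Nomizu~\cite{Nomizu} and Yamaguti~\cite{Yamaguti}, and is now called a Lie--Yamaguti algebra~\cite{KW}. Das~\cite{Das} introduced the following associative counterpart.

\begin{definition}
A vector space $A$ with a binary operation $-\cdot-$ and ternary operations $\{-,-,-\}$ and $\lb-,-,-\rb$, all multilinear, is a \emph{Yamaguti algebra} if
\begin{gather}
(a\cdot b)\cdot c+\{a,b,c\}=a\cdot(b\cdot c)+\lb a,b,c\rb,\tag{AY1}\\
\{a\cdot b,c,d\}=\{a,b\cdot c,d\},\tag{AY2}\\
\{a,b,c\cdot d\}=\{a,b,c\}\cdot d,\tag{AY3}\\
\lb a\cdot b,c,d\rb=a\cdot\lb b,c,d\rb,\tag{AY4}\\
\lb a,b\cdot c,d\rb=\lb a,b,c\cdot d\rb,\tag{AY5}\\
a\cdot\{b,c,d\}=\lb a,b,c\rb\cdot d,\tag{AY6}\\
\{\{a,b,c\},d,e\}=\{a,\lb b,c,d\rb,e\}=\{a,b,\{c,d,e\}\},\tag{AY7}\\
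\{a,\{b,c,d\},e\}=\{\lb a,b,c\rb,d,e\},\tag{AY8}\\
\lb\lb a,b,c\rb,d,e\rb=\lb a,\{b,c,d\},e\rb=\lb a,b,\lb c,d,e\rb\rb,\tag{AY9}\\
\lb a,\lb b,c,d\rb,e\rb=\lb a,b,\{c,d,e\}\rb,\tag{AY10}\\
\{a,b,\lb c,d,e\rb\}=\lb\{a,b,c\},d,e\rb.\tag{AY11}
\end{gather}
The nonsymmetric operad with these generators and relations is denoted by~$\Yam$.
\end{definition}

Chapoton and Dotsenko~\cite{CD} constructed an operad $\mathscr{B}$ spanned by noncrossing partitions without singleton blocks, and proved that $\Yam\cong\mathscr{B}$. They check the operad axioms for $\mathscr{B}$ by cases, find generators of $\mathscr{B}$, and verify the relations above for them. For injectivity, they derive a second presentation of $\Yam$, choose a monomial order, and count normal monomials by solving a system of four equations for generating functions; this also yields a Gr\"obner basis. They then identify $\Yam$ with the operad of equivariant operations on $\sltwo$, using a basis theorem of Meilhan and Suzuki~\cite{MS} which in turn rests on dual canonical bases.

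In this note, we construct the inverse map $\mathscr{B}\to\Yam$ directly. Our starting point is an observation of Das, reproved below: every Yamaguti algebra is the kernel of a projection $E$ of an associative algebra onto a subalgebra. A noncrossing partition prescribes a way of nesting $E$ inside a product, and the two terms of the composition in $\mathscr{B}$ turn out to be the two terms of $\mathrm{id}-E$. Surjectivity is then automatic, injectivity follows from one evaluation in a group algebra, and the operad axioms for $\mathscr{B}$ come as a consequence. The proof of this isomorphism (Theorem~\ref{th:main}) involves no enumeration and no Gr\"obner bases. For the result on $\sltwo$ (Theorem~\ref{th:sl2}), the only outside ingredients are complete reducibility and the Clebsch--Gordan rule.

We work over an arbitrary field $\Bbbk$ until Section~\ref{sec:sl2}. Associative algebras need not have a unit.

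\section{Operations indexed by noncrossing partitions}

A partition of $\{0,\ldots,n\}$ is \emph{noncrossing} if there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another. For $n\ge1$, we write $B(n)$ for the set of such partitions with no singleton block, and $\mathscr{B}(n)$ for its linear span. Blocks are separated by bars, as in $03|12\in B(3)$.

Let us recall the composition rule of~\cite{CD}. Take $\pi\in B(m)$, $\nu\in B(n)$ and $1\le i\le m$. Let $\beta$ be the block of $i$ in $\pi$, and $\gamma$ the block of $0$ in $\nu$. Replace the point $i$ of $\pi$ by the points $1,\ldots,n$ of $\nu$, renumber, and keep all blocks other than $\beta$ and $\gamma$. The remaining points form either one block $(\beta\setminus\{i\})\sqcup(\gamma\setminus\{0\})$, which gives the \emph{merged} partition, or two blocks $\beta\setminus\{i\}$ and $\gamma\setminus\{0\}$, which gives the \emph{split} partition. By definition, $\pi\circ_i\nu$ is the sum of these two partitions, the split one being omitted if it has a singleton block. We do not assume that this rule defines an operad.

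\begin{definition}[{\cite{Das}}]
A \emph{reductive algebra} is an associative algebra with a decomposition $U=S\oplus A$ such that $SS\subset S$, $SA\subset A$ and $AS\subset A$.
\end{definition}

The projections $E\colon U\to S$ and $P\colon U\to A$ are maps of $S$-bimodules. We put $\br{u}:=-E(u)$, so that
\begin{equation}\label{eq:rules}
P(u)=u+\br{u},\qquad \br{\br{u}v}=\br{u}\br{v}=\br{u\br{v}}.
\end{equation}

A \emph{bracketed word} is obtained from $a_1\cdots a_n$ by inserting matching pairs of brackets $\br{\ }$. The \emph{own letters} of a pair are those for which it is the innermost enclosing pair, and we require every pair to have at least one. The \emph{shape} of the word is the following noncrossing partition of $\{0,\ldots,n\}$: the own letters of each pair form a block, and the unbracketed letters form a block together with $0$. For instance, $\br{\br{a_1a_2}a_3a_4}a_5$ and $\br{a_1a_2}\br{a_3a_4}a_5$ both have shape $05|12|34$.

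Every noncrossing partition $\pi$ is the shape of a word $w_\pi$: for each block not containing $0$, open a bracket just before its first letter and close it just after its last letter. Given a reductive algebra, we define a multilinear operation on $A$ by
\[
T_\pi(a_1,\ldots,a_n):=P(w_\pi),
\]
and extend the notation $T_\pi$ linearly in $\pi$.

\begin{lemma}\label{lm:shape}
If $w$ is a bracketed word of shape $\pi$ with letters in $A$, then $P(w)=T_\pi(a_1,\ldots,a_n)$. If $\pi$ has a singleton block, then $T_\pi=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rules}, a bracketed factor standing at either end of the contents of a pair can be moved out of that pair. This changes neither the value nor the shape, and repeating it turns $w$ into $w_\pi$. If $\{j\}$ is a block and $j\ne0$, then $w_\pi$ contains $\br{a_j}=0$. If $\{0\}$ is a block, then $w_\pi\in S$, so $P(w_\pi)=0$.
\end{proof}

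\begin{proposition}\label{prop:comp}
For $\pi\in B(m)$, $\nu\in B(n)$ and $1\le i\le m$, we have $T_\pi\circ_iT_\nu=T_{\pi\circ_i\nu}$.
\end{proposition}

\begin{proof}
We must substitute $P(w_\nu)=w_\nu+\br{w_\nu}$ for the $i$-th letter of $w_\pi$ and apply $P$. Substituting $w_\nu$ gives a bracketed word whose shape is the merged partition. Substituting $\br{w_\nu}$ gives one whose shape is the split partition. (Every pair still has an own letter, since $\pi$ and $\nu$ have no singletons.) Now apply Lemma~\ref{lm:shape}.
\end{proof}

There is an explicit formula for $T_\pi$ when $S$ consists of scalars. Let $U$ be a unital algebra with a linear form $\tau$ such that $\tau(1)=1$. Then $U=\Bbbk1\oplus\ker\tau$ is reductive, and all brackets can be pulled out as scalar factors. Hence, for $\sigma\in B(n)$ and $a_0,\ldots,a_n\in\ker\tau$,
\begin{equation}\label{eq:scalar}
\tau\bigl(a_0\,T_\sigma(a_1,\ldots,a_n)\bigr)=-\prod_{\gamma\in\sigma}\bigl(-\tau(a_\gamma)\bigr),
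\end{equation}
where $a_\gamma$ is the product of the $a_j$, $j\in\gamma$, in increasing order of indices.

\begin{remark}
Nesting a conditional expectation along a noncrossing partition is a basic device of Speicher's operator-valued free probability~\cite{Speicher}. Bracketed words subject to the second rule in~\eqref{eq:rules} were used by Guo and Pei~\cite{GP} to describe free averaging algebras. Noncrossing partitions without singletons also give a basis of the chromatic algebra of Fendley and Krushkal~\cite{FK}, whose contraction--deletion relation is a two-term rule of the same kind. We use no results from these works.
\end{remark}

\section{Yamaguti operad and reductive algebras}

For a reductive algebra $U=S\oplus A$ and $a,b,c\in A$, we put $\langle a,b\rangle:=E(ab)$ and
\begin{equation}\label{eq:ops}
a\cdot b:=P(ab),\qquad \{a,b,c\}:=\langle a,b\rangle c,\qquad \lb a,b,c\rb:=a\langle b,c\rangle.
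\end{equation}
The next statement is due to Das~\cite[Sec.~3]{Das}, who works in characteristic zero. We include the argument, which is essentially his and is valid over any field.

\begin{proposition}\label{prop:das}
Operations~\eqref{eq:ops} make $A$ a Yamaguti algebra, and every Yamaguti algebra arises in this way.
\end{proposition}

\begin{proof}
Let $a,b,c\in A$ and $s,t\in S$. Since $ab=a\cdot b+\langle a,b\rangle$, associativity for the triples in the first column below, separated into its components in $A$ and in $S$, is expressed by the identities in the second column.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l}
(a,b,c)&(a\cdot b)\cdot c+\langle a,b\rangle c=a\cdot(b\cdot c)+a\langle b,c\rangle&\mathrm{AY1}\\
&\langle a\cdot b,c\rangle=\langle a,b\cdot c\rangle&\mathrm{AY2},\ \mathrm{AY5}\\ \hline
(s,a,b)&(sa)\cdot b=s(a\cdot b)&\mathrm{AY3}\\
&\langle sa,b\rangle=s\langle a,b\rangle&\mathrm{AY7}_{13},\ \mathrm{AY9}_{12}\\ \hline
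(a,s,b)&(as)\cdot b=a\cdot(sb)&\mathrm{AY6}\\
&\langle as,b\rangle=\langle a,sb\rangle&\mathrm{AY8},\ \mathrm{AY10}\\ \hline
(a,b,s)&(a\cdot b)s=a\cdot(bs)&\mathrm{AY4}\\
&\langle a,b\rangle s=\langle a,bs\rangle&\mathrm{AY7}_{23},\ \mathrm{AY9}_{13}\\ \hline
(s,a,t)&(sa)t=s(at)&\mathrm{AY11}
\end{array}
\]
Take $s$ and $t$ of the form $\langle x,y\rangle$, and let each identity between elements of $S$ act on an element of $A$, first from the left and then from the right. Up to the names of the variables, the identities become exactly the axioms in the third column, where subscripts indicate which two members of (AY7) or (AY9) are equated. All the axioms occur, so $A$ is a Yamaguti algebra.

Conversely, let $A$ be a Yamaguti algebra. For an element $s=(\lambda,\rho)$ of the algebra $M=\End(A)\times\End(A)^{\mathrm{op}}$, write $sa=\lambda(a)$ and $as=\rho(a)$. Thus $(st)a=s(ta)$ and $a(st)=(as)t$, and an element of $M$ is determined by its two actions. Let $S\subset M$ be the span of the elements
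\[
\langle a,b\rangle:=\bigl(\{a,b,-\},\lb-,a,b\rb\bigr).
\]
Reading the table from right to left, we see that all its identities hold for $s,t\in S$. In particular, $s\langle a,b\rangle=\langle sa,b\rangle$, so $S$ is a subalgebra. Complete the products already defined to a product on $S\oplus A$ by setting $ab:=a\cdot b+\langle a,b\rangle$. It is associative: the table covers five of the eight types of triples, and the other three, $(s,t,a)$, $(a,s,t)$ and triples in $S$, are covered by the definition of $M$. Formulas~\eqref{eq:ops} return the original operations.
\end{proof}

\begin{lemma}\label{lm:theta}
For each $\pi\in B(n)$, there is a unique element $\theta(\pi)\in\Yam(n)$ that acts as $T_\pi$ for every reductive algebra.
\end{lemma}

\begin{proof}
Call a \emph{term} an expression $p$ or $\langle p,q\rangle$, where $p$ and $q$ are monomials in the three operations~\eqref{eq:ops}. A product of two terms is a sum of terms, by the rules
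\begin{align*}
pq&=p\cdot q+\langle p,q\rangle,& \langle p,q\rangle r&=\{p,q,r\},\\
p\langle q,r\rangle&=\lb p,q,r\rb,& \langle p,q\rangle\langle r,r'\rangle&=\langle\{p,q,r\},r'\rangle.
\end{align*}
The map $P$ keeps the terms of the first kind and kills those of the second, and $E$ does the opposite. These rules preserve the order of the letters and do not depend on $U$, so they expand $P(w_\pi)$ into the required element of $\Yam(n)$. It is unique because $\Yam$ acts faithfully on a free Yamaguti algebra, which comes from a reductive algebra by Proposition~\ref{prop:das}.
\end{proof}

We can now prove the main theorem of~\cite{CD}.

\begin{theorem}\label{th:main}
The compositions $\circ_i$ make $\mathscr{B}$ a nonsymmetric operad with unit $01$, and there is an isomorphism of operads $\psi\colon\Yam\to\mathscr{B}$ such that
\[
-\cdot-\longmapsto 012,\qquad \{-,-,-\}\longmapsto-(03|12),\qquad \lb-,-,-\rb\longmapsto-(01|23).
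\]
\end{theorem}

\begin{proof}
Extend $\theta$ to linear maps $\mathscr{B}(n)\to\Yam(n)$. By Proposition~\ref{prop:comp} and the uniqueness in Lemma~\ref{lm:theta}, we have $\theta(\pi\circ_i\nu)=\theta(\pi)\circ_i\theta(\nu)$. The words $a_1$, $a_1a_2$, $\br{a_1a_2}a_3$ and $a_1\br{a_2a_3}$ show that
\begin{align*}
\theta(01)&=\mathrm{id},&\theta(03|12)&=-\{-,-,-\},\\
\theta(012)&=(-\cdot-),&\theta(01|23)&=-\lb-,-,-\rb.
\end{align*}
So the image of $\theta$ is a suboperad containing the generators, and $\theta$ is surjective.

Suppose that $\sum_\sigma\lambda_\sigma\theta(\sigma)=0$ is a nontrivial relation, and choose $\pi$ with $\lambda_\pi\ne0$ and as few blocks as possible. Let $G$ be the abelian group with generators $a_0,\ldots,a_n$ and relations $a_\beta=1$, one for each block $\beta$ of $\pi$. For $\gamma\subset\{0,\ldots,n\}$, we have $a_\gamma=1$ if and only if $\gamma$ is a union of blocks of $\pi$. Let $U=\Bbbk[G]$, and let $\tau$ be the coefficient of the identity element. As $\pi$ has no singletons, all $a_j$ lie in $\ker\tau$. The right hand side of~\eqref{eq:scalar} is $\pm1$ if every block of $\sigma$ is a union of blocks of $\pi$, and is $0$ otherwise. By the choice of $\pi$, evaluating our relation gives $\pm\lambda_\pi=0$, a contradiction.

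Thus $\theta$ is a bijection preserving compositions. Hence $\mathscr{B}$ is an operad, and $\psi=\theta^{-1}$ is the required isomorphism.
\end{proof}

Since the composition rule is compatible with rotations of the points $0,\ldots,n$ placed on a circle, we also recover the cyclic structure on $\Yam$ found in~\cite{CD}.

\section{Yamaguti operad and \texorpdfstring{$2\times2$}{2x2} matrices}\label{sec:sl2}

Assume that $\mathrm{char}(\Bbbk)\ne2$. Let $\mathscr{E}$ be the nonsymmetric operad with components $\mathscr{E}(n)=\mathrm{Hom}_{\sltwo}(\sltwo^{\otimes n},\sltwo)$, and let
\[
K(a,b)=\tfrac12\tr(\ad_a\ad_b)=2\tr(ab).
\]
We use the standard basis $e=e_{12}$, $f=e_{21}$, $h=e_{11}-e_{22}$, and grade $2\times2$ matrices by $\deg e_{ij}=j-i$.

We shall need the usual encoding of partitions by paths, see~\cite{Bernhart}. For $\pi\in B(n)$ and $-1\le j\le n$, let $H_\pi(j)$ be the number of blocks $\beta$ with $\min\beta\le j<\max\beta$. The step $H_\pi(j)-H_\pi(j-1)$ is $1$ if $j$ is the first element of its block, $-1$ if it is the last one, and $0$ otherwise. So $H_\pi$ is a \emph{Riordan path}: it goes from height $0$ to height $0$, stays nonnegative, has steps $1,0,-1$, and has no level step at height $0$. This is a bijection from $B(n)$ to Riordan paths with $n+1$ steps. Indeed, the noncrossing condition says precisely that each element which does not open a block joins the most recently opened block that is not yet closed.

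\begin{theorem}\label{th:sl2}
The formulas
\[
a\cdot b=[a,b],\qquad \{a,b,c\}=K(a,b)c,\qquad \lb a,b,c\rb=K(b,c)a
\]
define an injective morphism of operads $\phi\colon\Yam\to\mathscr{E}$. If $\mathrm{char}(\Bbbk)=0$, it is an isomorphism.
\end{theorem}

\begin{proof}
Take $U=M_2(\Bbbk)$ and $\tau=\frac12\tr$, so that $A=\sltwo$. For $a,b\in A$, we have $ab=\frac12[a,b]+\frac14K(a,b)1$. Therefore, multiplying the action of $\Yam(n)$ given by Proposition~\ref{prop:das} by $2^{n-1}$, we obtain a morphism $\phi$ with the stated values on the generators. These values are equivariant, so $\phi$ lands in $\mathscr{E}$. Moreover, $\phi(\theta(\sigma))=2^{n-1}T_\sigma$, so for injectivity it suffices to show that the operations $T_\sigma$, $\sigma\in B(n)$, are linearly independent on $\sltwo$.

Given a nontrivial relation $\sum_\sigma\lambda_\sigma T_\sigma=0$, choose $\pi$ with $\lambda_\pi\ne0$ and $\sum_jH_\pi(j)$ maximal. Let $a_j$ be $e$, $h$ or $f$ according as the step of $H_\pi$ at $j$ is $1$, $0$ or $-1$, so that
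\[
H_\pi(j)=\deg a_0+\cdots+\deg a_j.
\]
Suppose that the product~\eqref{eq:scalar} is nonzero for some $\sigma$. Then, for each block $\gamma$ of $\sigma$, the matrix $a_\gamma$ has nonzero trace and so has degree $0$. Its initial subproducts are nonzero and so have degree at most $1$. Grouping the sum above by blocks of $\sigma$, we get $H_\pi(j)\le H_\sigma(j)$ for all $j$. If $\lambda_\sigma\ne0$, this forces $\sigma=\pi$. For $\sigma=\pi$, the product is nonzero, since $\tau(eh^kf)=(-1)^k/2$. Hence $\lambda_\pi=0$, a contradiction.

In characteristic zero, $\dim\mathscr{E}(n)$ is the multiplicity of the trivial module in $\sltwo^{\otimes(n+1)}$. Let $V_k$ be the simple module of dimension $2k+1$, so that $V_1=\sltwo$. The Clebsch--Gordan rule reads
\[
V_0\otimes V_1\cong V_1,\qquad V_k\otimes V_1\cong V_{k+1}\oplus V_k\oplus V_{k-1}\quad(k\ge1).
\]
Thus the multiplicity is the number of Riordan paths with $n+1$ steps, which is $|B(n)|=\dim\Yam(n)$, and $\phi$ is bijective.
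\end{proof}

Formula~\eqref{eq:scalar} and the cyclic invariance of the trace show that $\phi$ also respects the cyclic structures, the one on $\mathscr{E}$ being defined by $K$.

\begin{remark}\label{rem:charp}
Characteristic zero is the setting of the basis theorem of~\cite{MS} used in~\cite{CD}, and it is necessary for surjectivity. Let $\mathrm{char}(\Bbbk)=p>2$, and use $K$ to identify $\mathscr{E}(n)$ with the invariants in $\sltwo^{\otimes(n+1)}$. The image of $\phi$ consists of tensors of degree $0$. Consider the highest weight vector $v_0=e^{\otimes(2p-1)}$, of weight $4p-2$, and put $v=f^{p-1}v_0$. Then $hv=2p\,v=0$ and $ev=3p(p-1)f^{p-2}v_0=0$. Also $fv=0$, because $f^p$ acts as the sum of the operators $(\ad f)^p=0$ on the individual factors. The coefficient of $h^{\otimes(p-1)}\otimes e^{\otimes p}$ in $v$ is $(p-1)!\ne0$. So $v$ is a nonzero invariant of degree $p$, and $\phi$ is not surjective in arity $2p-2$.
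\end{remark}

\section{Open questions}

Lie--Yamaguti algebras also come from reductive decompositions~\cite{KW}, so their operations can be written using nested projections in a Lie algebra. Can a basis of the Lie--Yamaguti operad be found among such expressions? The argument above does not apply as it stands, since it relies on the letters staying in a fixed order.

Remark~\ref{rem:charp} shows that in odd characteristic the operad $\mathscr{E}$ is strictly larger than $\Yam$. We do not know a presentation of it by generators and relations.

\end{document}
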